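\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\title{Sharp stability limit for superdense stars\\ in a space-time with minimal length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The core-envelope model of a superdense star in $\kappa$-deformed space-time has been solved to first order in the deformation parameter for the geometric parameter $K=2$, and judged stable from its sound speeds. We treat the model to all orders and for all $K$, and decide stability from the radial pulsation equation. We take the radial pressure to be barotropic and allow a class of anisotropy laws that contains the barotropic and Bowers--Liang laws. We prove that, at any fixed decreasing density profile, an envelope with excess tangential pressure can only destabilise the star. On the pseudo-spheroidal, paraboloidal and spheroidal geometries, every stable star with $p_r\le\rho$ has a central-to-surface density ratio below a constant $\Lambda_*\approx11.1$. This constant is fixed by a hypergeometric function and cannot be lowered. All the earlier $K=2$ stars turn out to have a growing mode. For every $K\ge4$ we give closed-form stars that are proved causal and stable. They exist for every value of the deformation parameter, which the model therefore does not bound.
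\end{abstract}

\section{Introduction}

Several arguments that combine gravity with quantum theory lead to a smallest measurable length, and non-commuting coordinates are one way to build such a length into space-time \cite{dfr}. In $\kappa$-deformed space-time one has $[\hat x_0,\hat x_i]=ia\hat x_i$, where $a$ is a length. Superdense stars have been used to look for consequences of $a\ne0$.

Since the equation of state above nuclear density is uncertain, these stars are often modelled by prescribing the spatial geometry. A common choice is Buchdahl's family \cite{buch}, which comprises the spheroidal \cite{vt}, paraboloidal \cite{fs} and pseudo-spheroidal \cite{tt} geometries. Core-envelope models divide the star further into two regions with different stresses \cite{trv,tj,ged}. Thomas, Ratanpal and Vinodkumar \cite{trv} joined an isotropic core to an anisotropic envelope on the pseudo-spheroidal geometry with $K=2$.

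Bhanu Kiran, Harikumar and Rajagopal \cite{bhr} carried that model to $\kappa$-deformed space-time, to first order in $a$. They checked causality numerically, inferred stability from $dp_t/d\rho<dp_r/d\rho$, and reported the bounds $|a|>10^{-36}$\,m and $|a|>10^{-16}$\,m. Later $\kappa$-deformed models \cite{bp1,bp2} are isotropic and are also of first order.

The inequality between sound speeds is the cracking test \cite{her,ahn}, which is not derived from the pulsation equation. Exact isotropic models have also been tested by inserting trial functions in Chandrasekhar's variational principle \cite{ch,knu,hem}. That method bounds the lowest eigenvalue only from above, so it cannot prove stability. The pulsation equation for anisotropic stars is given in \cite{dg,him}. It requires a law for the perturbed anisotropy, and different laws can give opposite verdicts on one equilibrium \cite{sa}. Stability bounds for stars built on the Korkina--Orlyanskii, Finch--Skea and Krori--Barua potentials are studied in \cite{st}. To our knowledge, neither the comparison theorem nor the sharp density limit below has appeared before.

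In this paper we work to all orders in $a$, with the matter laws specified in section 2. These include the law implicit in \cite{bhr}, where $dp_r/d\rho$ and $dp_t/d\rho$ are read as squared sound speeds. We prove the following.
\begin{enumerate}
\item Radial stability is equivalent to a bound on the solution of one first-order equation, in which $dp_t/d\rho$ does not appear.
\item For any decreasing density profile, if a star with $p_t\ge p_r$ is stable, so is the isotropic star with the same profile, whenever the latter is regular.
\item On the whole Buchdahl family, stability and $p_r\le\rho$ force the central-to-surface density ratio below a sharp constant $\Lambda_*$.
\item Every star of the $K=2$ family of \cite{trv,bhr} is unstable.
\item For every $K\ge4$ there are closed-form core-envelope stars that meet the physical requirements of \cite{bhr} and are stable.
\end{enumerate}

The paper is arranged as follows. Section 2 fixes the equilibrium equations and the matter laws. Section 3 reduces the deformed field equations exactly. Section 4 solves them in the core and in the envelope. Section 5 treats the pulsations and proves the five results, and section 6 discusses them.

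\section{Static spherically symmetric metric}

In this section we collect the equations of a general static star and state our assumptions. We set $G=c=1$ and write
\begin{equation}\label{metric}
ds^2=e^{f}dt^2-\frac{dr^2}{Z}-r^2d\Omega^2,\qquad Z=1-u,\qquad u=\frac{2m}{r}.
\end{equation}
The matter has $T^\mu{}_\nu=\mathrm{diag}(\rho,-p_r,-p_t,-p_t)$, and its anisotropy is $\Delta=p_t-p_r$. A dot always denotes $r\,d/dr$. Einstein's equations are
\begin{equation}\label{tov}
\dot m=4\pi r^3\rho,\qquad \frac{\dot f}{2}=N\equiv\frac{m+4\pi r^3p_r}{rZ},\qquad
\dot p_r=-(\rho+p_r)N+2\Delta\equiv-\mathcal F.
\end{equation}
We introduce the mean density and three dimensionless ratios,
\begin{equation}
\bar\rho=\frac{3m}{4\pi r^3},\qquad U=\frac{3\rho}{\bar\rho},\qquad
\tau=\frac{3p_r}{\bar\rho+3p_r},\qquad \chi=\frac{2\Delta}{(\rho+p_r)N}.
\end{equation}
Then $\mathcal F=(1-\chi)(\rho+p_r)N$, $N=u/[2Z(1-\tau)]$ and $\dot u=(U-1)u$. The last of Eqs.\eqref{tov} becomes
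\begin{equation}\label{tau}
\dot\tau=(3-U)\tau(1-\tau)-(1-\chi)\frac{u}{2Z}\big[U(1-\tau)+\tau\big].
\end{equation}

By a \emph{star} we mean a solution on $0\le r\le r_2$ with $Z>0$, finite pressures and $p_r(r_2)=0$, which has two further properties.
\begin{itemize}
\item The density is a smooth positive function of $r^2$, with $d\rho/d(r^2)<0$.
\item $\Delta$ is continuous and piecewise smooth. It vanishes in a core $r\le r_1$, where $0<r_1\le r_2$, and $0\le\chi<1$ in the envelope.
\end{itemize}
The last condition says that $p_t\ge p_r$ and $dp_r/d\rho>0$. It follows that $0<U<3$ and $0<\tau<1$ for $0<r<r_2$.

To let the star pulsate we need a matter law. We use the equilibrium relation $p_r=p_r(\rho)$, and let $\Delta$ be a function of $(\rho,r,m)$ that vanishes at core densities. Equivalently, $\chi$ is a function of $(\rho,N,\bar\rho)$. We assume throughout that it does not increase with its last two arguments:
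\begin{equation}\label{AB}
A\equiv\frac{\partial\ln(1-\chi)}{\partial\ln N}\ge0,\qquad
B\equiv\frac{\partial\ln(1-\chi)}{\partial\ln\bar\rho}\ge0.
\end{equation}
Three standard laws are of this kind. In each, the function $C(\rho)$ can be chosen to reproduce any given star.
\begin{center}
\begin{tabular}{llcc}
Law & $\Delta$ & $A$ & $B$\\ \hline
barotropic & $C(\rho)$ & $\chi/(1-\chi)$ & $0$\\
Bowers--Liang type \cite{bl} & $C(\rho)\,r^2/Z$ & $0$ & $\chi(1-\tau)/(1-\chi)$\\
Cosenza et al.\ type \cite{chew} & $C(\rho)\,N$ & $0$ & $0$
\end{tabular}
\end{center}

\section{$\kappa$-deformed Einstein field equations}

In this section we reduce the deformed equations without expanding in $a$. The deformed metric derived in \cite{bhr} is
\begin{equation}
d\hat s^2=e^fdt^2-e^{-4ak^0}\left[\frac{1+K\tilde r^2/R^2}{1+\tilde r^2/R^2}\,d\tilde r^2+\tilde r^2d\Omega^2\right],
\end{equation}
where $K>1$ and $k^0$ is a constant energy scale. The field equation of the model is $\hat G_{\mu\nu}=8\pi\hat T_{\mu\nu}$, with $\hat G_{\mu\nu}$ the Einstein tensor of the deformed metric. We use this equation for the equilibrium and for its perturbations.

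We denote the eigenvalues of $\hat T^\mu{}_\nu$ by $\rho,-p_r,-p_t,-p_t$. The quantity called $\hat p_r$ in \cite{bhr} differs from $p_r$ by a term of order $ak^0\Delta$, because the radial vector used there is not a unit vector of the deformed metric. Matching to the exterior without a surface layer requires the eigenvalue to vanish, and this is the boundary condition we impose.

Now put
\begin{equation}\label{scale}
r=e^{-2ak^0}\tilde r,\qquad \ell=\frac{e^{-2ak^0}R}{\sqrt K},\qquad s=\frac{r^2}{\ell^2},\qquad Y=1+s,\qquad \mu=1-\frac1K.
\end{equation}
The deformed metric takes exactly the form \eqref{metric}, with
\begin{equation}\label{geom}
u=\frac{\mu s}{1+s}.
\end{equation}
Hence Eqs.\eqref{tov} hold to all orders in $a$. We allow every $\mu>0$ in Eq.\eqref{geom}. The geometry is pseudo-spheroidal for $\mu<1$, paraboloidal for $\mu=1$ and spheroidal for $\mu>1$.

In formulas involving $s$, a prime denotes $d/ds$, and densities and pressures are in units of $1/(8\pi\ell^2)$. We write $s_1$ and $s_2$ for the values of $s$ at $r_1$ and $r_2$. With $y=e^{f/2}$, the field equations give
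\begin{equation}\label{seq}
p_r=4Z\frac{y'}{y}-w,\qquad p_r'=-\frac{(\rho+p_r)(p_r+w)}{4Z}+\frac{\Delta}{s},\qquad w\equiv\frac{\bar\rho}{3}=\frac{\mu}{Y}.
\end{equation}
We shall also need
\begin{equation}\label{b}
b\equiv\frac wZ=\frac{\mu}{1+(1-\mu)s},\qquad \frac1Z=1+sb,\qquad Yb'=-b(1-b),\qquad U=\frac{3+s}{Y}.
\end{equation}
Since $\chi\ge0$, Eq.\eqref{tau} implies
\begin{equation}\label{taus}
Y\tau'\ge\tau(1-\tau)-\frac b4(3+s-2\tau).
\end{equation}

\subsection{$\kappa$-deformed law of density variation}

Eq.\eqref{geom} gives
\begin{equation}\label{rho}
\rho=\frac{\mu(3+s)}{Y^2},\qquad \rho'=-\frac{\mu(5+s)}{Y^3},\qquad
\frac{\rho(0)}{\rho(r_2)}=\frac{3(1+s_2)^2}{3+s_2}.
\end{equation}
On restoring the unit $1/(8\pi\ell^2)$, we see that the density and both pressures are $e^{4ak^0}$ times their commutative values. The factor $1+4ak^0$ of \cite{bhr} is the truncation of this exponential. The exact factor is always positive, so no sign condition can restrict $a$.

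Moreover, $a$ and $R$ enter only through $\ell$. Two models with the same $\ell$ and the same dimensionless profiles are isometric and have equal densities and pressures. For instance, the central density and the area radius obey $8\pi\rho(0)r_2^2=3\mu s_2$ in ordinary units, whatever the value of $a$. Thus the model gives no bound on $a$. The bounds of \cite{bhr} come from the truncation and from using $\tilde r_2$ as the measured radius.

\section{Superdense star}

In this section we solve the equations in closed form. Let $\eta=1/(K-1)$, so that $Z=\mu(1+\eta Y)/Y$ and $b=1/(1+\eta Y)$. Eliminating $p_r$ from Eq.\eqref{seq} gives
\begin{equation}\label{yeq}
4Y(1+\eta Y)y''-2y'+y=\frac{Y^2\Delta}{\mu s}\,y.
\end{equation}

\subsection{Isotropic Core}

In the core $\Delta=0$. Define $\zeta>0$ by $\sinh^2\zeta=\eta Y$, and set
\begin{equation}\label{core}
y=h\cosh\zeta-\frac{dh}{d\zeta}\sinh\zeta,\qquad \frac{d^2h}{d\zeta^2}+(K-2)h=0.
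\end{equation}
Then $y'=h/(2\cosh\zeta)$, and substitution shows that Eq.\eqref{yeq} holds. This is the pseudo-spheroidal form of the solution of Mukherjee, Paul and Dadhich \cite{mpd}. Continuity of $y$ and $y'$ at $s_1$ fixes $h$ and $dh/d\zeta$ there, and makes $p_r$ continuous.

\subsection{Anisotropic Envelope}

We extend the choice of anisotropy made in \cite{trv} to every $K>7/4$ by taking
\begin{equation}\label{Delta}
\Delta=\frac{\mu c\,s(s-s_1)}{4Y^3},\qquad c=4-3\eta,\qquad s_1=\frac5c-1=\frac{K+2}{4K-7}.
\end{equation}
With $z=\sqrt{1+\eta Y}$, Eqs.\eqref{yeq} and \eqref{seq} give
\begin{equation}\label{env}
y=Y^{1/4}(C_1z+C_2),\qquad
p_r=\frac{\mu}{Y^2}\left[1-(1-\eta)Y+\frac{2\eta C_1zY}{C_1z+C_2}\right].
\end{equation}
Matching to the Schwarzschild exterior requires $y^2=Z$ and $p_r=0$ at $s_2$. Therefore
\begin{equation}\label{const}
C_1=\frac{\sqrt\mu\,[(1-\eta)Y_2-1]}{2\eta Y_2^{7/4}},\qquad
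C_2=z_2\big(\sqrt\mu\,Y_2^{-3/4}-C_1\big).
\end{equation}

For $K=2$ this is the family of \cite{trv,bhr}, and $s_2>s_1=4$. In its envelope
\[
p_r=\frac{1}{2Y^2}\left[1-\frac{2zY}{z_2(1+2Y_2)-z}\right],
\]
which is a product of non-negative decreasing factors. So these solutions are stars in the sense of section 2.

For the rest of this section let
\begin{equation}\label{range}
K\ge4,\qquad s_1<s_2\le\tfrac34 .
\end{equation}
Then $\eta\le\frac13$ and $\frac14<s_1\le\frac23$. We verify the physical requirements in turn.

\emph{Positivity and regularity.} In the envelope,
\[
(1+\eta Y)(cY-5)=4s-1+\eta Y(4Y-8-3\eta Y)\le4s-1.
\]
Wherever $p_r\ge0$ we therefore have
\begin{equation}\label{chib}
0\le\chi\le\frac{4\Delta}{s\rho b}\le\frac{4s-1}{(1+s)(3+s)},\qquad 1-\chi\ge\frac{4+s^2}{(1+s)(3+s)}>0.
\end{equation}
Thus $p_r$ increases inwards from zero. Since $b<1$, Eq.\eqref{taus} gives $\tau'\ge-U/4$, so $\tau\le\frac14\int_s^{3/4}U\,ds$. This bound is convex in $s$ and vanishes at $s=\frac34$. At $s=0$ it equals $\frac3{16}+\frac12\ln\frac74<\frac12$. Hence
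\begin{equation}\label{pb}
\tau\le\frac12-\frac{2s}{3},\qquad \frac{p_r}{w}=\frac{\tau}{1-\tau}\le\frac{3-4s}{3+4s},
\end{equation}
with strict inequality at the centre. The pressure is finite, so $y'/y$ is bounded and $y>0$.

\emph{Energy condition.} Eq.\eqref{Delta} gives $2\Delta/w\le2s/Y$, and Eq.\eqref{pb} gives $3p_r/w\le3-6s/Y$. Since $\rho/w=3-2s/Y$, we obtain $\rho>p_r+2p_t$. This is the condition called the strong energy condition in \cite{bhr}.

\emph{Sound speeds.} Using $p_r\le w$ and $b<1$ in Eqs.\eqref{seq} and \eqref{rho}, we find
\begin{equation}
0<\frac{dp_r}{d\rho}\le\frac{(1+s)(2+s)}{5+s}<1.
\end{equation}
In the envelope,
\begin{equation}\label{Dp}
\Delta'=\frac{\mu c}{4Y^3}\left[s+\frac{(s-s_1)(1-2s)}{Y}\right],
\end{equation}
which is positive because $|1-2s|<Y$. Also $p_r'\le-\rho b/4+\Delta/s$, so
\begin{equation}
\frac{4Y^3}{\mu}\,p_t'\le c\left[s+\frac{(s-s_1)(2-s)}{Y}\right]-\frac{(1+s)(3+s)}{1+\eta Y}.
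\end{equation}
The bracket is at most $8s/5$, since $s_1>\frac14$ and $32s^2-33s+10>0$. Furthermore $c(1+\eta Y)\le4+4\eta\le\frac{16}3$ and $(1+s)(3+s)\ge\frac{35}4s$. As $\frac85\cdot\frac{16}3<\frac{35}4$, we get $p_t'<0$. Thus
\begin{equation}\label{speeds}
0<\frac{dp_t}{d\rho}\le\frac{dp_r}{d\rho}<1
\end{equation}
throughout the star.

\section{Radial pulsations}

In this section we decide which stars are stable. We call a star \emph{stable} if its lowest radial eigenvalue satisfies $\omega_0^2\ge0$. Otherwise it has an exponentially growing mode. Subsections 5.1 and 5.2 apply to any density profile allowed in section 2.

\subsection{Stability criterion}

Let $\xi e^{i\omega t}$ be the displacement of the matter, and let $\delta$ denote a perturbation at fixed $r$. The linearised field equations \cite{ch,dg} are
\begin{gather}
\delta m=-4\pi r^2(\rho+p_r)\xi,\qquad \delta\dot m=4\pi r^3\delta\rho,\label{lin1}\\
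\delta\dot p_r+\delta\mathcal F=\omega^2r(\rho+p_r)e^{-f}Z^{-1}\xi.\label{lin2}
\end{gather}
We follow surfaces of constant density. Define $\alpha$ by $\delta\rho=-\alpha\dot\rho$, and let $DX=\delta X+\alpha\dot X$ be the variation of a quantity $X$ at fixed $\rho$. With $v=\delta m/m$ we have $D\ln r=\alpha$ and
\begin{equation}\label{vars}
\begin{aligned}
\beta&\equiv D\ln m=v+U\alpha, & \gamma&\equiv D\ln u=\beta-\alpha,\\
\psi&\equiv D\ln\bar\rho=\beta-3\alpha,\qquad & L&\equiv D\ln N=\gamma/Z-\tau\psi.
\end{aligned}
\end{equation}
Since $\delta p_r=\alpha\mathcal F$, the left side of Eq.\eqref{lin2} equals $\mathcal F(\dot\alpha+D\ln\mathcal F)$. The system becomes
\begin{equation}\label{sys}
\delta\dot m=4\pi r^3|\dot\rho|\,\alpha,\qquad
\dot\alpha+(1+A)L+B\psi=-\omega^2\mathcal Wv,
\end{equation}
where $\mathcal W=me^{-f}/(4\pi rZ\mathcal F)>0$. The derivative of $\Delta$ with respect to $\rho$ has cancelled. Both $\delta m$ and $\alpha$ are continuous at $r_1$. At the surface the matter moves with the level $p_r=0$, so $\xi=r\alpha$ there, which means $\beta(r_2)=0$.

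Write $(1+A)L+B\psi=c_1\alpha+c_2v$, and put $E=\exp\int c_1\,d\ln r$ and $\mathcal P=E/(4\pi r^3|\dot\rho|)$. Eq.\eqref{sys} is then a Sturm--Liouville problem for $\phi=\delta m$, with positive weight $E\mathcal W/m$ and quadratic form
\begin{equation}
I[\phi]=\int_0^{r_2}\Big(\mathcal P\dot\phi^2-\frac{Ec_2}{m}\phi^2\Big)\frac{dr}{r}+\frac{E\phi^2}{Um}\Big|_{r_2}.
\end{equation}
Near the centre it is the usual perfect-fluid problem, with $\phi=O(r^3)$. Its spectrum is discrete and bounded below.

From now on $v,\alpha,\beta,\gamma,\psi,L$ refer to the regular solution of Eq.\eqref{sys} with $\omega=0$ and $v(0)=1$. No surface condition is imposed on it. If $v>0$ on $(0,r_2]$, integration by parts gives, for any regular function $g$,
\begin{equation}
I[g\,\delta m]=\int_0^{r_2}\mathcal P\,\delta m^2\,\dot g^2\,\frac{dr}{r}+\frac{E\,\delta m\,\beta}{U}\,g^2\Big|_{r_2}.
\end{equation}
In that case $\omega_0^2$ has the sign of $\beta(r_2)$. If instead $v$ has a zero in $(0,r_2]$, cut $\delta m$ off at its first zero. The resulting function has $I=0$ and is not an eigenfunction, so $\omega_0^2<0$. Thus the star is stable exactly when $v>0$ throughout and $\beta(r_2)\ge0$. The use of static perturbations to detect instability is classical \cite{bon,htww}.

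We now turn this into a condition on the ratio $\theta=\psi/\gamma$. The first of Eqs.\eqref{sys} gives $\dot\beta=U(\dot\alpha-\psi)$, and hence
\begin{equation}\label{gp}
\dot\gamma=(U-1)\dot\alpha-U\psi,\qquad \dot\psi=(U-3)\dot\alpha-U\psi.
\end{equation}
It follows that
\begin{equation}\label{ric}
\dot\theta=\mathcal G\,\mathcal V+U\theta(\theta-1),
\end{equation}
where
\begin{equation}
\mathcal G=(1+A)n+B\theta,\qquad n=\frac1Z-\tau\theta,\qquad \mathcal V=3-U+(U-1)\theta.
\end{equation}
In these variables $L=n\gamma$, $v=\gamma\mathcal V/2$ and $\beta=\gamma(3-\theta)/2$. If $\rho=\rho_0-\rho_2r^2+\dots$ near the centre, then $\alpha\sim\rho_0/(2\rho_2r^2)$, $\gamma\sim2\alpha$ and $\psi\to\frac25$. So $\gamma$, $\psi$ and $L$ start positive, and $\theta=O(r^2)$. Moreover $\dot\theta>0$ whenever $\theta=0$ at $r>0$. Hence $\theta$ stays positive as long as it stays finite.

Suppose first that $\theta$ is finite and at most $3$ on $(0,r_2]$. Then $\gamma$ cannot vanish, since $\psi$ would vanish with it and the solution would be trivial. Also
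\[
\mathcal V=(3-U)(1-\theta/3)+2U\theta/3>0.
\]
Thus $v>0$ and $\beta(r_2)\ge0$, and the star is stable.

Conversely, suppose that the star is stable. At a zero of $\psi$ we would have $v=(3-U)\alpha$, so $\alpha>0$ and $L=2\alpha/Z>0$. Eq.\eqref{gp} would then give $\dot\psi>0$, which is impossible at a first zero. Hence $\psi>0$.

Next let $L$ vanish at some $r<r_2$. There $\gamma=Z\tau\psi>0$, $n=0$, $\theta>1/Z$ and $\mathcal G\mathcal V\ge0$. Eqs.\eqref{tau} and \eqref{ric}, with $\chi\ge0$, give
\begin{equation}
Z\dot n\le-\frac{u}{2Z}-(3-U)(1-\tau)-U\Big(1-\frac u2\Big)\Big(\theta-\frac1Z\Big)<0.
\end{equation}
So $L$ can cross zero only downwards, and we would have $L(r_2)\le0$. As $\tau(r_2)=0$, this means $\gamma(r_2)\le0$. Then $\beta=(3\gamma-\psi)/2$ is negative at $r_2$, contrary to stability.

Hence $L>0$ and $\gamma>0$ for $r<r_2$. The same holds at $r_2$, where $3\gamma=2\beta+\psi>0$. Therefore $\theta$ is finite and $n>0$. Finally, at $\theta=3$ we have $\dot\theta=2U\mathcal G+6U>0$. Since $\theta(r_2)\le3$, the value $3$ is not reached before the surface. We have proved the following.

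\begin{result}\label{R1}
A star is stable if and only if the solution of Eq.\eqref{ric} with $\theta(0)=0$ exists on $(0,r_2]$ and does not exceed $3$. In that case $\theta$, $n$ and $\mathcal V$ are positive, and $\theta<3$ for $r<r_2$. Moreover, $\omega_0^2>0$ exactly when $\theta(r_2)<3$.
\end{result}

\subsection{Effect of the envelope}

We shall use the following comparison principle several times. Suppose that $\dot\theta_-\le\Phi(r,\theta_-)$ and $\dot\theta_+\ge\Phi(r,\theta_+)$, where $\Phi$ is polynomial in its second argument. Suppose also that both functions tend at the centre to one value, at which $\partial_\theta\Phi<0$. Their difference $d=\theta_+-\theta_-$ obeys $\dot d\ge k(r)d$, with $k<0$ near the centre. So $d\exp(-\int k\,d\ln r)$ is non-decreasing and starts from zero.

It follows that $\theta_-\le\theta_+$. The inequality is strict after any interval on which either differential inequality is strict. We call $\theta_-$ a subsolution and $\theta_+$ a supersolution. For Eq.\eqref{ric}, $\partial_\theta\Phi\to-1$ at the centre, so the principle applies and the solution with $\theta(0)=0$ is unique.

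Now take two stars, I and II, with the same density profile on the same interval $[0,r_2]$. Assume that at every radius
\begin{equation}\label{order}
\chi_{\rm I}\le\chi_{\rm II},\qquad A_{\rm I}\le A_{\rm II},\qquad B_{\rm I}\le B_{\rm II}.
\end{equation}
The stars share $U$, $u$ and $Z$. Integrating Eq.\eqref{tau} inwards from $\tau(r_2)=0$ gives $\tau_{\rm I}\ge\tau_{\rm II}$. If II is stable, then $\theta_{\rm II}$, $n_{\rm II}$ and $\mathcal V_{\rm II}$ are positive. Consequently
\begin{equation}
(1+A_{\rm I})\Big(\frac1Z-\tau_{\rm I}\theta_{\rm II}\Big)+B_{\rm I}\theta_{\rm II}\le\mathcal G_{\rm II},
\end{equation}
and $\theta_{\rm II}$ is a supersolution of Eq.\eqref{ric} for star I. Thus $0<\theta_{\rm I}\le\theta_{\rm II}\le3$.

\begin{result}\label{R2}
If two stars have the same density profile and radius and satisfy Eq.\eqref{order}, then stability of II implies stability of I. In particular, if an isotropic star is unstable, so is every core-envelope star with its density profile and radius, for every core size and every law obeying Eq.\eqref{AB}.
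\end{result}

\subsection{Sharp limit on the density ratio}

We return to the geometry \eqref{geom}, with any $\mu>0$. Eq.\eqref{ric} becomes
\begin{equation}\label{rics}
2sY\theta'=2\mathcal G(s+\theta)+(3+s)\theta(\theta-1).
\end{equation}
In a stable star $\mathcal G\ge n$, so $\theta$ is a supersolution of
\begin{equation}\label{red}
2sY\theta'=2(1+sb-\tau\theta)(s+\theta)+(3+s)\theta(\theta-1).
\end{equation}
We compare it with the Newtonian solution $\theta_N$, which solves Eq.\eqref{rics} with $\mathcal G=1$. The relativistic terms $sb$ and $-\tau\theta$ have opposite signs, so the main task is to control $\tau$.

\paragraph{The Newtonian solution.} Direct substitution shows that
\begin{equation}\label{F}
\frac{s}{\theta_N}=s-\frac{F}{F'},\qquad sYF''+\frac{3-s}{2}F'+F=0,
\end{equation}
where $F$ is the regular solution
\begin{equation}\label{hyp}
F(s)={}_2F_1\Big(\frac{-3+i\sqrt7}{4},\frac{-3-i\sqrt7}{4};\frac32;-s\Big).
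\end{equation}
Let $s_*$ be the first point at which $\theta_N=3$. It is the first positive root of $3F=2sF'$.

To locate $s_*$, differentiate the equation for $F$ a total of $j$ times:
\[
sYF^{(j+2)}+\big[j+\tfrac32+(2j-\tfrac12)s\big]F^{(j+1)}+\big(j^2-\tfrac32j+1\big)F^{(j)}=0.
\]
With $V=-F^{(3)}/F^{(4)}$, the cases $j=0,1,2$ give
\begin{equation}\label{cf}
\frac{s}{\theta_N}=\frac{3+s}{2}-\frac{sY}{H},\qquad H=5+3s-\frac{8s}{7-2s/V}.
\end{equation}
The case $j=3$ gives $2sY(V'+1)=V(9+11s-11V)$, with $V(0)=\frac9{11}$. For a linear function $\frac9{11}+qs$, the right side minus the left side equals
\[
s\big[7-11q-(11q^2-9q+2)s\big].
\]
So $q=\frac12$ gives a subsolution on $[0,6]$, and $q=\frac7{11}$ gives a supersolution. Hence
\begin{equation}\label{Vb}
\frac9{11}+\frac s2\le V\le\frac{9+7s}{11},\qquad 0\le s\le6.
\end{equation}
All denominators in Eq.\eqref{cf} are then positive, and $s/\theta_N$ increases with $V$. On $[0,4]$ the lower bound gives $2s/V\le\frac{88}{31}$, and so
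\[
H\ge5+\frac{139}{129}s>2s+\frac{16}{13}\ge\frac{6sY}{1+3s}.
\]
This means $s/\theta_N>\frac43$. The upper bound gives $s/\theta_N\le\frac{5221}{3446}$ at $s=4$, and $s/\theta_N<1.44$ at $s=4.4$. Therefore
\begin{equation}\label{facts}
4<s_*<4.4,\qquad \theta_N\le\tfrac34s\ \text{ on }[0,s_*],\qquad \theta_N(4)>2.64.
\end{equation}

\paragraph{A preliminary bound on the radius.} Consider a stable star. Put $\sigma=1-\tau$ and
\begin{equation}
\theta_-=\sigma\vartheta,\qquad \vartheta=\min\Big\{\frac72,\ \frac s2\,Y^{-1/6}\Big\}.
\end{equation}
We show that $\theta_-$ is a subsolution of Eq.\eqref{red}. By Eq.\eqref{taus},
\begin{equation}
2sY\theta_-'\le\Big(2+\frac{5s}3\Big)\theta_--2s\tau\theta_-+sb\Big(\frac{Y\vartheta}{2}+\theta_-\Big).
\end{equation}
The right side of Eq.\eqref{red}, evaluated at $\theta_-$, is
\begin{equation}
2s-Y\theta_-+(Y+2\sigma)\theta_-^2-2s\tau\theta_-+2sb(s+\theta_-).
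\end{equation}
The terms containing $b$ are correctly ordered, because $Y\vartheta\le4s$. It remains to show that
\[
(3+8s/3)\theta_-\le2s+(Y+2\sigma)\theta_-^2.
\]
Let $x=2\theta_-/s$, so that $0<x\le\sigma\le1$. After replacing $\sigma$ by $x$ and eliminating $s$, it suffices that
\begin{equation}
2\theta_-^2-\big(\tfrac{16}3-x-2x^2\big)\theta_-+4-3x\ge0.
\end{equation}
The discriminant of this quadratic is $-\frac19$ times
\[
\tfrac12(8-15x)^2+x^2\big(\tfrac{141}2-36x-36x^2\big).
\]
For $x\le0.9$ both terms are non-negative. For $0.9\le x\le1$ the first exceeds $15$ and the second is at least $-\frac32$. So the inequality holds, and $\theta\ge\theta_-$.

At the surface this gives $\vartheta(s_2)\le3$. Since $\vartheta$ is non-decreasing and $\vartheta(9)>3$, we obtain $s_2<9$.

\paragraph{A bound on the pressure.} Assume also that $p_r\le\rho$, which is implied by either causality or the energy condition of section 4. Then $\tau\le\frac34$. By Eqs.\eqref{b} and \eqref{taus}, the ratio $T=\tau/b$ obeys
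\begin{equation}
YT'\ge T-\frac12-\frac Y4+T\Big[1-b\Big(T+\frac12\Big)\Big].
\end{equation}
If $b(T+\frac12)\le1$ on an interval $[s,s_2]$, then $[(T-\frac12)/Y]'\ge-1/(4Y)$ there. Integrating and using $T(s_2)=0$, we get
\begin{equation}\label{Tb}
T(s)\le\frac12+\frac Y4\Big(\ln\frac{Y_2}{Y}-\frac2{Y_2}\Big)\le\frac12+\frac{Y_2}{4}e^{-1-2/Y_2}.
\end{equation}
For $Y_2<10$ the last expression is less than $1.26$.

Suppose that $T>\frac43$ somewhere. Then $b<\frac9{16}$ at that point, and by Eq.\eqref{b} at all larger $s$. Take the last point at which $T=\frac{23}{18}$. Beyond it $b(T+\frac12)\le\frac9{16}\cdot\frac{16}9=1$, so Eq.\eqref{Tb} gives $\frac{23}{18}<1.26$, which is false. Hence $T\le\frac43$ throughout the star.

\paragraph{The limit.} Combining this bound with Eq.\eqref{facts}, we have $\tau\theta_N\le sb$ for $s\le\min(s_2,s_*)$. So $\theta_N$ is a subsolution of Eq.\eqref{red}, and $\theta\ge\theta_N$ on that range.

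If $s_2>s_*$, then $\theta\ge3$ at an interior point. If $s_2=s_*$, the comparison is strict, because $\tau\theta_N<sb$ near the surface, and so $\theta(s_2)>3$. Both cases contradict Result~\ref{R1}. Therefore $s_2<s_*$.

\paragraph{Sharpness.} Fix any $0<s_1<s_2<s_*$. Take the barotropic law with $\Delta=\mu^3(s-s_1)$ in the envelope, and let $\mu\to0$. Eq.\eqref{seq} gives $p_r'=-\mu^2U/(4Y^2)+O(\mu^3)$. So for small $\mu$ we have a star that obeys $\rho>p_r+2p_t$ and Eq.\eqref{speeds}.

The quantities $b$, $\tau$ and $\chi$ are $O(\mu)$, so $\mathcal G=1+O(\mu)$ for bounded $\theta$. Since $\partial_\theta\Phi\to-1$ at the centre, Gronwall's inequality applies from $s=0$ and gives $\theta\to\theta_N$ uniformly on $[0,s_2]$. Hence $\theta<3$ for small $\mu$. With Eq.\eqref{rho} we arrive at the main result.

\begin{result}\label{R3}
For every $a$, every $\mu>0$, every core size and every envelope allowed in section 2, a stable star with $p_r\le\rho$ on the geometry \eqref{geom} satisfies
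\begin{equation}\label{main}
\frac{\rho(0)}{\rho(r_2)}<\Lambda_*=\frac{3(1+s_*)^2}{3+s_*}.
\end{equation}
Here $s_*$ is the first positive root of $3F=2sF'$, with $F$ given by Eq.\eqref{hyp}. Every ratio in $(1,\Lambda_*)$ is attained by a core-envelope star with $\omega_0^2>0$ that obeys $\rho>p_r+2p_t$ and Eq.\eqref{speeds}.
\end{result}

Eq.\eqref{facts} proves $10.7<\Lambda_*<11.9$. Continuing $F$ by Taylor series in unit steps gives the approximate values $s_*\approx4.14$ and $\Lambda_*\approx11.1$, which are not used in any proof.

\subsection{The stars with $K=2$}

The $K=2$ stars of section 4 have $s_2>4$, so Result~\ref{R3} leaves a short interval undecided. We now close it.

For $K=2$ we have $b=1/(2+s)$, and $\tau=\frac12$ satisfies Eq.\eqref{taus} with equality. Integrating inwards shows that every star has $\tau<\frac12$, so $p_r<w\le\rho$ automatically. Suppose that a stable star has $s_2\ge4$. Then $Y_2<5.4$, $T\le\frac43$ and $b\le\frac12$. So Eq.\eqref{Tb} holds everywhere and gives $T<0.85<\frac{13}{15}$. By Eq.\eqref{facts}, $T\theta_N/s\le\frac{13}{20}$ on $[0,4]$.

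Put $J=1+\frac7{20}u$, so that $2sYJ'=2(J-1)$. On $[0,4]$,
\begin{equation}
1+sb-\tau J\theta_N\ge1+\frac{u}{1-u}\Big(1-\frac{13}{20}J\Big)
=1+\frac{7u}{20}\cdot\frac{1-\frac{13}{20}u}{1-u}\ge J.
\end{equation}
At $\theta=J\theta_N$, the right side of Eq.\eqref{red} therefore exceeds the left side by at least
\[
2(J-1)^2\theta_N+(3+s)J(J-1)\theta_N^2\ge0.
\]
So $J\theta_N$ is a subsolution. At $s=4$ we have $u=\frac25$, and hence $\theta(4)>1.14\times2.64>3$. This contradicts Result~\ref{R1}.

\begin{result}\label{R4}
For every $a$, every star with $K=2$ and $s_2\ge4$ has an exponentially growing radial mode. This includes the whole core-envelope family of \cite{trv,bhr}, given by Eqs.\eqref{core}--\eqref{const} with $K=2$.
\end{result}

\subsection{The stars with $K\ge4$}

Finally we take the stars of Eq.\eqref{range} with the barotropic law. Since $\theta>0$ and $b<1$, we have $\mathcal G\le(1+s)/(1-\chi)$. The function $\theta_+=s/(1-s)$ solves Eq.\eqref{rics} exactly when $\mathcal G$ is replaced by
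\[
\mathcal G_+=\frac{5+2s}{4-2s}.
\]
In the core, $\mathcal G\le1+s<\mathcal G_+$. In the envelope, Eq.\eqref{chib} gives $\mathcal G\le(1+s)^2(3+s)/(4+s^2)$. This is less than $\mathcal G_+$ provided that
\begin{equation}
(8-14s+8s^3)+(2s^4-s^2)>0.
\end{equation}
The tangent inequality $8s^3\ge\frac{27}2s-\frac{27}4$ shows that the first bracket is at least $\frac78$ for $s\le\frac34$. The second is at least $-\frac18$. So $\theta_+$ is a strict supersolution, and $\theta<\theta_+\le3$. Together with section 4, this proves the last result.

\begin{result}\label{R5}
For every $a$, every $K\ge4$ and $\frac{K+2}{4K-7}<s_2\le\frac34$, Eqs.\eqref{core}--\eqref{const} define a regular core-envelope star. It satisfies $p_t\ge p_r\ge0$, $\rho>p_r+2p_t$ and $0<dp_t/d\rho\le dp_r/d\rho<1$. With the barotropic law it has $\omega_0^2>0$.
\end{result}

\section{Discussions and Conclusions}

We have treated the $\kappa$-deformed core-envelope model to all orders in $a$ and found a necessary and sufficient condition for its radial stability. The condition leads to the density limit \eqref{main}. This limit is independent of the deformation, the geometric parameter, the core size and the envelope, and no smaller constant holds for the whole family. For a single value of $K$ the limit can be lower, as Result~\ref{R4} shows.

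The star plotted in \cite{bhr} has $s_2=7.6$, and hence a density ratio of about $21$. By Eq.\eqref{Dp} it satisfies $dp_t/d\rho<dp_r/d\rho$ throughout its envelope, yet it has a growing mode. The cracking test therefore cannot replace the pulsation equation. Result~\ref{R2} does not conflict with reports that positive anisotropy can improve stability \cite{dg}, because here the density profile is held fixed and the radial equation of state changes with the envelope.

The stable stars of Result~\ref{R5} have compactness $M/r_2=\mu s_2/(2Y_2)$, which takes every value between $1/10$ and $3/14$. As $\ell$ is free, they include a star of $1.4\,M_\odot$ and radius $12$\,km for every value of $a$. A bound on the minimal length would need input from outside the model, such as a microscopic equation of state that depends on $a$.

Our stability results concern linear radial perturbations that follow the equilibrium relation $p_r(\rho)$, with an anisotropy law obeying Eq.\eqref{AB}. They do not cover frozen composition, general elastic envelopes, the quasi-local law of \cite{him} or non-radial modes.

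\end{document}
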